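\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cp}{\mathbb{CP}}

\begin{document}

\title[Lagrangian Klein bottles and zeros of two-forms]
{Lagrangian Klein bottles\\[4pt] and\\[4pt] zeros of two-forms on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shevchishin's theorem that a Lagrangian Klein bottle
in $\cp^2$ or in a ruled symplectic $4$-manifold does not bound modulo~$2$. The
topological part is reduced to the fact that a generic $2$-form on a closed
$3$-manifold has an even number of zeros. For $\cp^2$, the only analytic input
is Taubes' inequality for $c_1\cdot[\omega]$. The proof covers all blow-ups and
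all symplectic forms, except for rational surfaces with $b_2\ge11$ and
$c_1\cdot[\omega]<0$. We show by an example that the statement can fail there.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Shevchishin \cite{Sh} showed that the Klein bottle $K$ has no Lagrangian
embedding in $\cp^2$. He deduced this from a theorem on the class of $K$ in
$\zz_2$-homology, which he proved using Lefschetz pencils and a long study of
mapping class groups. Nemirovski \cite{N-1} replaced these tools by Luttinger
surgery and the theory of characteristic surfaces in $4$-manifolds. His proof
is the simplest one known to us, and the recent papers \cite{AE,DHN} still refer
to \cite{Sh,N-1} for the result. Here we give a shorter proof, in the following
form.

\begin{thma}[Main theorem]\label{main}
Let $(X,\omega)$ be $\cp^2$, a compact ruled symplectic $4$-manifold, or a
blow-up of one of these. If $X$ is diffeomorphic to
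$\cp^2\#k\overline{\cp}{}^2$ with $k\ge10$, assume that
$c_1(X)\cdot[\omega]\ge0$. Then every embedded Lagrangian Klein bottle
$K\subset X$ satisfies $[K]\ne0$ in $H_2(X,\zz_2)$.
\end{thma}

The well-known consequence is:

\begin{thma}
Neither $\cp^2$ nor $\rr^4$ contains an embedded Lagrangian Klein bottle.
\end{thma}

Indeed, the normal bundle of $K$ is $T^*K$, so $[K]^2=\chi(K)=0$ modulo~$2$. In
$\cp^2$ this forces $[K]=0$. A Klein bottle in $\rr^4$ could be rescaled into a
Darboux chart of $\cp^2$.

\smallskip
The proviso about $k\ge10$ needs a comment. In \cite{Sh} the theorem is stated
for all blow-ups, without any condition on $\omega$. However, the last lemma of
that paper uses the inequality $c_1\cdot[D]>0$ for a class $[D]$ dual to a
positive multiple of the symplectic class. So the argument requires
$c_1(X)\cdot[\omega]>0$, which is an explicit hypothesis in \cite{N-1}.
Theorem~\ref{main} contains this whole range. It also covers the irrational
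ruled manifolds with $c_1\cdot[\omega]\le0$, such as the product of a surface of
genus $2$ with a large sphere. The proviso that remains cannot be deleted,
because the unrestricted statement is false:

\begin{thma}\label{example}
For every $k\ge10$, some blow-up of $\cp^2$ at $k$ points carries a K\"ahler
form for which there is an embedded Lagrangian Klein bottle with trivial
$\zz_2$-homology class.
\end{thma}

\subsection{Scheme of the proof}
Suppose that $[K]=0$. The symplectic form restricts to a nowhere vanishing
$2$-form on any hypersurface. If a push-off of $K$ bounded a hypersurface in
$X\setminus K$, we could cap it off with a solid Klein bottle and get a $2$-form
with exactly one zero on a closed $3$-manifold. This is impossible, and it
follows that the push-off of the meridian of $K$ links $K$
(Lemma~\ref{parity}). The meridian therefore survives as an element of order
two in $H_1(X',\zz)$, where $X'$ is the Luttinger surgery of $X$ along $K$. For
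rational $X$, a double cover of $X'$ violates Taubes' inequality. For irrational
$X$, the minimal model of $X'$ violates a theorem of Liu.

\subsection{Relation to earlier proofs}
The idea of twisting $X$ along $K$ to obtain an impossible first homology group
is due to Shevchishin. Nemirovski recognised the twist as the surgery of
Luttinger \cite{Lu}. He also isolated the statement of Lemma~\ref{parity}: in
his terms, the Viro index of the meridian equals $1$. We keep this plan and
simplify both of its steps.

First, the Viro index is computed in \cite[\S1]{N-1} with an auxiliary surface
dual to $c_1$, a specially positioned membrane, two applications of the
Rokhlin--Guillou--Marin congruence, and two Lai-type formulas for complex
points. The version for $\rr^{2n}$ in \cite{N-2} also uses membranes, the Rokhlin
index and complex points. All of this is replaced by the explicit form
\eqref{beta}. To our knowledge this argument is new.

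Second, \cite{Sh} and \cite{N-1} both end with the classification of symplectic
$4$-manifolds with $c_1\cdot[\omega]>0$ \cite{Liu,OO,MS}. It rests on the
correspondence between Seiberg--Witten solutions and pseudoholomorphic curves.
For rational $X$, and in particular for $\cp^2$, we need only Taubes' earlier
notes \cite{T-1,T-2}, and no pseudoholomorphic curves are involved. Applying
these results to a finite cover is a familiar device, cf.\ \cite{KMT}. We use
\cite{Liu} only for irrational $X$.

The elementary Lemma~\ref{real} is known, see \cite{AE} and \cite[\S2]{DHN}. The
borderline case of rational $X$ with $c_1\cdot[\omega]=0$ is also covered by
\cite{DHN}. The example combines the Klein bottle in $S^2\times S^2$ from
\cite{Ev} with the inflation along negative curves of Li and Usher \cite{LU}.

\subsection{Notation}\label{notation}
A ruled symplectic $4$-manifold is an $S^2$-bundle with symplectic fibres over a
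closed oriented surface. A manifold $X$ as in Theorem~\ref{main} is
\emph{irrational} if it comes from a bundle over a base of positive genus, and
\emph{rational} otherwise. Let $h\in H^2(X,\rr)$ be the pull-back to $X$ of the
class dual to a fibre, or to a line in $\cp^2$. Then
\begin{equation}\label{h}
b^+(X)=1,\qquad h^2\ge0,\qquad h\cdot[\omega]>0,\qquad h\cdot c_1(X)>0 .
\end{equation}
For rational $X$ we have $b_1=0$ and $c_1^2=10-b_2$. For irrational $X$ we have
$h=a\cup b$ with $a,b\in H^1(X,\rr)$ pulled back from the base. Nothing else
about $X$ will be used. These properties hold, in particular, for every K\"ahler
form on a blow-up of a complex ruled surface.

On a closed symplectic $4$-manifold with $b^+=1$, the intersection form is
negative definite on $[\omega]^\perp$. The Cauchy--Schwarz inequality then gives
the \emph{light cone inequality} for real classes:
\begin{equation}\label{cone}
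\xi^2,\ \eta^2,\ \xi\cdot[\omega],\ \eta\cdot[\omega]\ \ge0
\quad\Longrightarrow\quad \xi\cdot\eta\ge0 .
\end{equation}

\section{Topology of Lagrangian Klein bottles}

\subsection{Linking of the meridian}
Let $K$ be an embedded Lagrangian Klein bottle in any closed connected
symplectic $4$-manifold $(X,\omega)$. We write $T^*K$ as the quotient of
$\rr\times(\rr/2\pi\zz)\times\rr^2$ by
\[
(x,y,p,q)\sim(x+1,-y,p,-q),
\]
with symplectic form $dp\wedge dx+dq\wedge dy$, and we put $p+iq=re^{i\theta}$.
After multiplying $\omega$ by a positive constant, Weinstein's theorem
identifies a neighbourhood of $K$ with $N=\{r<2\}$. Set
\[
W=X\setminus\{r<1\},\qquad Y=\partial W=\{r=1\}.
\]
The coordinate $x$ makes $Y$ a bundle over the circle, with fibre the
$(y,\theta)$-torus and monodromy $-\mathrm{id}$. So $H_1(Y,\zz)$ is generated by
the loops
\[
l=\{y=\theta=0\},\qquad m=\{x=\theta=0\},\qquad f=\{x=y=0\},
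\]
and $2m=2f=0$. The loop $f$ bounds a normal disc of $K$, and $m$ is a push-off
of the meridian $\{x=0\}\subset K$.

\begin{lem}\label{parity}
If $\alpha\in H^1(W,\zz_2)$ and $\alpha(f)=1$, then $\alpha(m)=1$.
\end{lem}

\begin{proof}
Suppose that $\alpha(m)=0$. The Klein bottles $\{\theta=0\}$ and
$\{\theta=\pi\}$ in $Y$ meet $f$ once, and both miss the copy
$\{x=0,\ \theta=\pi/2\}$ of $m$. The second one misses $l$. The first has odd
intersection index with $l$, since its normal vector $\partial_\theta$ is
reversed along $l$. Hence $\alpha|_Y$ is dual to $\{\theta=\theta_0\}$ for
$\theta_0=0$ or $\theta_0=\pi$.

Consider the real line bundle over $W$ with $w_1=\alpha$. Over the collar
$\{1\le r\le3/2\}$ it has a section vanishing transversally, exactly along
$\{\theta=\theta_0\}$. Extend this to a section over $W$ transverse to zero, and
let $M$ be the zero set. It is a compact $3$-manifold whose boundary is a Klein
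bottle. A symplectic $4$-space has no isotropic hyperplanes, so
\emph{the form $\omega|_M$ has no zeros}.

In the collar, $M$ is given by $q=0$, $p=\pm r$. In the coordinates $x$ and
$u+iv=\sqrt r\,e^{iy}$ on this part of $M$, we have
\[
\omega|_M=\pm\,dr\wedge dx=\pm2(u\,du+v\,dv)\wedge dx .
\]
Use these coordinates to attach to $M$ the solid Klein bottle
\[
V=\{(x,u,v):u^2+v^2\le1\}\,\big/\,(x,u,v)\sim(x+1,u,-v).
\]
We get an abstract closed $3$-manifold $\widehat M=M\cup V$. Choose a smooth
function $\rho$ with $\rho(0)=1$ that vanishes on $[1/2,\infty)$. The form
\begin{equation}\label{beta}
\pm2(u\,du+v\,dv)\wedge dx+\rho(u^2+v^2)\cos(\pi x)\,du\wedge dv
\end{equation}
is well defined on $V$, because $\cos(\pi x)$ and $du\wedge dv$ both change sign
under the identification. It extends $\omega|_M$ smoothly to $\widehat M$. The
extension vanishes only at the point $u=v=0$, $x=1/2$, and this zero is
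transverse. Therefore $w_3(\Lambda^2T^*\widehat M)$ takes the value $1$ on
$[\widehat M]$.

On the other hand,
$\Lambda^2T^*\widehat M\cong T\widehat M\otimes\det T\widehat M$, so this class
equals $w_3(\widehat M)+w_1(\widehat M)w_2(\widehat M)$. All Stiefel--Whitney
numbers of a closed $3$-manifold vanish: Wu's formula gives $w_3=0$ and
$w_1w_2=w_1^3=\mathrm{Sq}^1(w_1^2)=0$. This is a contradiction.
\end{proof}

\subsection{Luttinger surgery}\label{surgery}
The formula
\[
\Phi(x,y,r,\theta)=(x-\log r,\ y+\theta,\ r,\ \theta)
\]
defines a diffeomorphism of $N\setminus K$. It is symplectic, since
\[
dp\wedge d\log r=q\,r^{-2}\,dp\wedge dq=dq\wedge d\theta .
\]
Glue $N$ to $X\setminus K$ by identifying $z\in N\setminus K$ with $\Phi(z)$.
The result is a closed symplectic manifold $(X',\omega')$. Like $X$, it is the
union of $(W,\omega)$ and the disc bundle $D=\{r\le1\}$ over $K$. The fibre disc
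is now attached along $\Phi(f)$, which is homologous to $f+m$. Hence
\begin{equation}\label{H1}
H_1(X,\zz)=H_1(W,\zz)/\langle f\rangle,\qquad
H_1(X',\zz)=H_1(W,\zz)/\langle f+m\rangle .
\end{equation}

\begin{lem}\label{real}
There are isomorphisms $H^j(X,\rr)\cong H^j(X',\rr)$, $j=1,2$, which preserve
the product $H^1\times H^1\to H^2$, the intersection form, the symplectic class
and the first Chern class.
\end{lem}

\begin{proof}
We use real coefficients. Since $f$ and $m$ are torsion classes, \eqref{H1}
shows that $H^1(X)$ and $H^1(X')$ restrict isomorphically onto $H^1(W)$.

Since $H^2(X,W)\cong H_2(D)=0$, the restriction $H^2(X)\to H^2(W)$ is injective.
Since $H^2(D)=0$, the map $H^2(W,Y)=H^2(X,D)\to H^2(X)$ is onto. So restriction
identifies $H^2(X)$ with the image of $H^2(W,Y)$ in $H^2(W)$, equipped with the
intersection form of $W$. The same is true for $X'$. Finally, restriction to $W$
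respects products and Chern classes, and $\omega=\omega'$ on $W$.
\end{proof}

\subsection{An example}
In this subsection we prove Theorem~\ref{example}. It is not used in the proof
of the Main theorem, which continues in Section~\ref{proof}. It suffices to
treat $k=10$, since further small K\"ahler blow-ups can be made away from the
Klein bottle.

Let $X_0$ be the blow-up of $\cp^2$ at the ten nodes of an irreducible rational
nodal sextic. The proper transform of the sextic is an embedded sphere $C$ with
\[
[C]=6H-2(E_1+\dots+E_{10})=2c_1(X_0),\qquad C^2=-4 .
\]
In particular, $[C]=0$ modulo~$2$. Fix a K\"ahler form $\omega_0$ in an ample
class $A$, and put $d=A\cdot C$. Choose $t$ with $d/4<t<d/2$, and put $s=d-2t$,
so that $0<s<2t$.

\smallskip\noindent\emph{Step 1. A Klein bottle in $S^2\times S^2$.}
Give the factors round area forms of total areas $s$ and $t$. In cylindrical
coordinates the product form is $\frac1{2\pi}\sum d\mu_j\wedge d\varphi_j$,
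where $|\mu_1|\le s/2$ and $|\mu_2|\le t/2$. Let $K$ be the closure of
\[
\{\mu_1+2\mu_2=0,\quad\varphi_2=2\varphi_1+\pi\}.
\]
On $K$ we have $|\mu_2|\le s/4<t/2$, so $K$ avoids the poles of the second
factor. It is fibred over the $\varphi_2$-circle. Each fibre is the graph of
$\mu_2=-\mu_1/2$ over a great circle through the poles of the first factor. As
$\varphi_2$ makes a full turn, this great circle makes a half-turn and comes
back reflected. Thus $K$ is an embedded Klein bottle, and its equations show
that it is Lagrangian.

Let $z,w$ be holomorphic stereographic coordinates on the factors, with
arguments $\varphi_1,\varphi_2$. The holomorphic sphere $Q=\{w=z^2\}$ has square
$4$ and area $s+2t=d$. It misses $K$, because $\varphi_2=2\varphi_1$ at all of
its points with $w\ne0,\infty$. The complement $U$ of a thin open tubular
neighbourhood of $Q$ is a disc bundle over the antipodal section
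$Q'=\{w=-1/\bar z^2\}$. Oriented by the coordinate $z$, this section has square
$-4$ and symplectic area $s-2t$.

\smallskip\noindent\emph{Step 2. Transplanting it to $X_0$.}
We use the symplectic sum \cite[Theorem~1.4]{Go}. Suppose that two symplectic
$4$-manifolds contain symplectic spheres of equal areas and opposite squares.
Remove thin tubular neighbourhoods and glue the boundaries by a bundle map
reversing the circle fibres. Then the result has a symplectic form that agrees
with the given forms outside arbitrarily small neighbourhoods of the spheres.

Applied to $C$ and $Q$, this replaces a tubular neighbourhood of $C$ by $U$. The
gluing map extends over the disc fibres to a diffeomorphism from $U$ onto that
neighbourhood, taking $Q'$ to $C$ with their orientations. So we obtain a
symplectic form $\omega_t$ on $X_0$ itself, and a Lagrangian Klein bottle $K$
inside a tubular neighbourhood of $C$. The class $[K]$ is a multiple of $[C]$
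modulo~$2$, hence $[K]=0$.

The form $\omega_t-\omega_0$ is supported in a tubular neighbourhood of $C$, so
its class is a multiple of $[C]$. Since $\int_C\omega_t=s-2t=d-4t$, we get
$[\omega_t]=A+t[C]$.

\smallskip\noindent\emph{Step 3. The form is K\"ahler for $t$ close to $d/4$.}
The rational class $L=A+\frac d4[C]$ satisfies $L^2>0$ and $L\cdot C=0$, and it
is positive on all other irreducible curves in $X_0$. Let $X_1$ be the blow-up
of $\cp^2$ at ten very general points. Identify it with $X_0$ by a
diffeomorphism preserving $H,E_1,\dots,E_{10}$. By semicontinuity, a class which
is effective on $X_1$ is effective on $X_0$.

An irreducible curve $\Gamma\subset X_1$ with $L\cdot\Gamma\le0$ must therefore
have class $n[C]$ with $n\ge1$. The adjunction formula
$2p_a(\Gamma)-2=2n-4n^2$ gives $n=1$ and $p_a(\Gamma)=0$. So the ten points are
singular points of an irreducible rational sextic. This is impossible, since
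such sextics depend on $17$ parameters and the points on $20$. By the
Nakai--Moishezon criterion, $L$ is ample on $X_1$.

The K\"ahler cone of $X_1$ is open in $H^2(X_1,\rr)$, so it contains
$[\omega_t]$ for $t$ close to $d/4$. Any two cohomologous symplectic forms on a
blow-up of $\cp^2$ are related by a diffeomorphism \cite{MD,LL}. Thus
$(X_0,\omega_t)$ is symplectomorphic to $X_1$ with a K\"ahler form. \qed

\smallskip\noindent{\bf Remark.}
Here $c_1\cdot[\omega_t]=(d-4t)/2$ is negative, and it tends to $0$ as $t$ tends
to $d/4$, while $[\omega_t]^2$ tends to $L^2>0$. So the bound $0$ in
Theorem~\ref{main} cannot be lowered, even for forms of fixed volume.

\section{Proof of the main result}\label{proof}

\subsection{Two general theorems}
We quote two standard results. In both, $(Z,\omega_Z)$ is a closed connected
symplectic $4$-manifold.

\begin{thm}[Taubes \cite{T-1,T-2}]\label{taubes}
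If $b^+(Z)\ge2$, then $c_1(Z)\cdot[\omega_Z]\le0$. Equality holds only if
$c_1(Z)=0$ in $H^2(Z,\rr)$.
\end{thm}

\begin{thm}[Liu {\cite[Theorems A and B]{Liu}}]\label{liu}
If $Z$ is minimal and is not diffeomorphic to $\cp^2$ or to an $S^2$-bundle over
a closed oriented surface, then $c_1(Z)^2\ge0$ and $c_1(Z)\cdot[\omega_Z]\le0$.
\end{thm}

\subsection{Proof of the Main theorem}
Suppose that $[K]=0$. In the exact sequence
\[
H^1(W,\zz_2)\to H^2(X,W;\zz_2)\to H^2(X,\zz_2)
\]
the Thom class of $K$ is mapped to the dual of $[K]$, which is zero. So it comes
from a class $\alpha\in H^1(W,\zz_2)$, and $\alpha(f)=1$. By Lemma~\ref{parity}
we have $\alpha(m)=1$, and hence $\alpha(f+m)=0$. By \eqref{H1}, $\alpha$
descends to a homomorphism
\begin{equation}\label{alpha}
\alpha\colon H_1(X',\zz)\to\zz_2,\qquad\text{where }\alpha(m)=1\text{ and }2m=0 .
\end{equation}

\smallskip\noindent\emph{Rational case.}
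Here $c_1(X)\cdot[\omega]\ge0$. For $b_2(X)\ge11$ this is our hypothesis. For
$b_2(X)\le10$ we have $c_1^2\ge0$, so if $c_1\cdot[\omega]$ were negative, then
\eqref{cone} applied to $-c_1$ and $h$ would contradict \eqref{h}. Note also
that $c_1(X)\ne0$ in $H^2(X,\rr)$, by \eqref{h}.

Let $Z\to X'$ be the connected double cover defined by $\alpha$, with the
pulled-back symplectic form. By Lemma~\ref{real}, $b_1(X')=0$ and $b^+(X')=1$.
The number $1-b_1+b^+=(\chi+\sigma)/2$ is multiplicative in finite covers. So it
equals $4$ for $Z$, and $b^+(Z)\ge3$. The same lemma gives
\[
c_1(Z)\cdot[\omega_Z]=2\,c_1(X)\cdot[\omega]\ge0 .
\]
It also gives $c_1(Z)\ne0$, since pull-back to a finite cover is injective on
real cohomology. This contradicts Theorem~\ref{taubes}.

\smallskip\noindent\emph{Irrational case.}
Let $Z$ be a minimal model of $X'$. By \eqref{alpha}, the group
$H_1(Z,\zz)=H_1(X',\zz)$ contains an element of order two. The manifolds excluded
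in Theorem~\ref{liu} have torsion-free $H_1$, so $c_1(Z)^2\ge0$ and
$c_1(Z)\cdot[\omega_Z]\le0$.

By Lemma~\ref{real}, the relations \eqref{h} hold on $X'$ for a product
$h=a\cup b$ of two classes of degree one. These classes, and hence $h$, are
pulled back from $Z$. The classes $c_1(X')$ and $[\omega']$ differ from the
pull-backs of $c_1(Z)$ and $[\omega_Z]$ by combinations of exceptional classes,
which are orthogonal to $h$. So \eqref{h} holds on $Z$ as well. Now \eqref{cone}
applied to $-c_1(Z)$ and $h$ gives $h\cdot c_1(Z)\le0$, contradicting
\eqref{h}. \qed

\end{document}
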